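\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\plus{\uplus}
\def\qqq{\,,\quad\forall\,}
\newcommand{\env}[1]{\langle #1\rangle}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\title{Monomials, entropy and the Witt ring in characteristic $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Connes and Consani which deforms a perfect semi-ring of characteristic one into an algebra over $\R$. We show that the deformed sum of two or three elements is the least upper bound of the values of all the monomials lying below the ordinary sum. Associativity is then inherited from the real numbers, and the functional equation of entropy is no longer needed. The only fact of analysis used is the inequality between the arithmetic and geometric means. Finally, we examine the hypothesis of integrability under which the theorem is stated.
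\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{CC} (Theorem 2.20), which is the counterpart in characteristic one of the construction of the Witt ring. One starts from a perfect semi-ring $K$ of characteristic one and from an element $\rho\preccurlyeq 1$. After inverting $\rho$, one keeps the product and replaces the idempotent addition by
\begin{equation}\label{law}
x+_\rho y=\int^\plus_{s\in[0,1]}\rho^{-S(s)}\,x^s\,y^{1-s},\qquad S(s)=-s\log s-(1-s)\log(1-s).
\end{equation}
Here $\int^\plus$ is the idempotent integral. The theorem asserts that the outcome is again a semi-ring, and that its Grothendieck ring $W(K,\rho)$ is an algebra over $\R$, functorial in $(K,\rho)$.

The proof in \cite{CC} draws on two properties of the entropy $S$. The variational formula for the free energy, obtained by maximizing a function of $s$, supplies the real scalars. The functional equation
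\begin{equation}\label{funeq}
S(s)+sS(t)=S(st)+(1-st)\,S\Big(\frac{s(1-t)}{1-st}\Big)
\end{equation}
supplies associativity, once the iterated sum has been rewritten as an integral over the two-dimensional simplex. Later treatments keep to this route. Connes (\cf\cite{Connes}, \S 5) matches the two iterated sums by an explicit change of variables and determines the solutions of the resulting equation. Marcolli and Thorngren (\cf\cite{MT}, Theorems 2.5 and 4.2) show that, for a general information measure, associativity is equivalent to \eqref{funeq}. For Banach semi-fields one may instead argue pointwise, but this relies on Leichtnam's theorem \cite{Leichtnam} identifying them with spaces of continuous functions.

Our starting point is that a monomial, with real exponents, can be evaluated both on real numbers and on elements of the semi-ring. Thus to a real function $f$ one may attach the operation
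$$
\env f(x)=\sup\{m(x)\mid m \text{ is a monomial},\ m\leq f\}.
$$
In Lemma \ref{subst} we show that substituting $X+Y$ for a variable of $f$ amounts to substituting $x+_\rho y$ in $\env f$. It follows that
\begin{equation}\label{key}
x+_\rho y=\env{X+Y}(x,y),\qquad (x+_\rho y)+_\rho z=\env{X+Y+Z}(x,y,z),
\end{equation}
and these expressions are symmetric because ordinary sums are. The functional equation, the entropy of three variables and the passage to the simplex all drop out of the argument. The one inequality used in the lemma also produces the real scalars.

Both tools are classical. Bounding a sum from below by monomials, by means of the inequality of the means, is the basis of geometric programming (\cf\cite{DPZ}, \cite{Duffin}). In logarithmic coordinates $\env f$ is an envelope of affine minorants. Such envelopes underlie the Legendre transform used in \cite{MT}, and they serve to define a functional calculus on vector lattices (\cf\cite{Schwanke}, \S 3). Our contribution is to deduce the theorem from the substitution rule for these envelopes.

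In \S\ref{setup} we recall the framework of \cite{CC}, and \S\ref{witt} contains the proof. As in \cite{CC}, the integrals \eqref{law} are assumed to exist. In \S\ref{hyp}, on which the proof does not depend, we show that our reading of this assumption is the weakest for which the theorem holds.

\section{Perfect semi-rings and the idempotent integral}\label{setup}

In this section we fix the definitions. All semi-rings are commutative, and $\R_+=[0,\infty)$.

\subsection{Powers and scalars}

A semi-ring $(K,\plus,\cdot)$ has characteristic $1$ when $1\plus 1=1$. It is then ordered by the relation $x\preccurlyeq y\Leftrightarrow x\plus y=y$. The sum of two elements is their least upper bound, and multiplications and homomorphisms preserve the order.

\begin{defn}
A semi-ring $K$ of characteristic $1$ is perfect when it is endowed with automorphisms $\vartheta_a$, $a>0$, such that $\vartheta_n(x)=x^n$ for integers $n\geq1$, $\vartheta_a\circ\vartheta_b=\vartheta_{ab}$ and $\vartheta_a(x)\vartheta_b(x)=\vartheta_{a+b}(x)$.
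\end{defn}

We write $x^a=\vartheta_a(x)$. In $K$ as in $\R_+$ we set $x^0=1$, even for $x=0$. The usual laws of exponents then hold for all exponents $\geq 0$.

Let $\rho\preccurlyeq1$ be multiplicatively cancellative, \ie multiplication by $\rho$ is injective, and let $K_\rho\supset K$ be obtained by inverting $\rho$. Each $\rho^a$ divides an integral power of $\rho$, so $K_\rho$ is also the localization at $\{\rho^a\mid a\geq0\}$. This set is stable under the $\vartheta_b$. Hence they extend to $K_\rho$, acting on numerators and denominators, and $K_\rho$ is perfect. Following \cite{CC}, we define
$$
[\,\cdot\,]:\R_+\to K_\rho,\qquad [u]=\rho^{-\log u}\ \ (u>0),\qquad [0]=0.
$$
This map preserves products and powers. It also preserves the order, since $\rho^a\preccurlyeq 1$ for $a\geq0$.

\subsection{The idempotent integral}

The idempotent integral (\cf\cite{KM}) is a least upper bound which is linear with respect to the product.

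\begin{defn}\label{integral}
A non-empty family $(x_i)$ in $K_\rho$ has integral $x=\int^\plus x_i$ when $zx=\sup_i zx_i$ for all $z\in K_\rho$.
\end{defn}

In that case one has
\begin{equation}\label{power}
w\,x^a=\sup_i\, w\,x_i^a\qqq w\in K_\rho,\ a\geq 0.
\end{equation}
This is trivial for $a=0$. For $a>0$ one applies the automorphism $\vartheta_a$ to the definition, with $z=w^{1/a}$.

The standing assumption of \cite{CC}, \S 2.4, is that the idempotent integral may be applied to the functions which occur. We require this only for the families in \eqref{law}. A {\em morphism} $(K,\rho)\to(K',\rho')$ is a homomorphism of semi-rings which respects the given structure: it commutes with the $\vartheta_a$, it sends $\rho$ to $\rho'$, and its extension to $K_\rho$ preserves the integrals \eqref{law}.

\section{Monomials and the Witt construction}\label{witt}

In this section we prove the substitution rule and deduce the theorem from it.

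\subsection{Monomials below a function}

By a {\em monomial} we mean a function on $\R_+^n$ of the form $m(X)=kX_1^{a_1}\cdots X_n^{a_n}$, with $k>0$ and real $a_j\geq0$. Its value at $x\in K_\rho^n$ is
$$
m(x)=[k]\,x_1^{a_1}\cdots x_n^{a_n}.
$$
By the laws of exponents, evaluation commutes with the substitution of one monomial in another. For any function $f:\R_+^n\to\R_+$ we set
$$
\env f(x)=\sup\{m(x)\mid m\text{ is a monomial},\ m\leq f \text{ on }\R_+^n\},
$$
whenever this least upper bound exists in $K_\rho$.

The integrand of \eqref{law} is $m_s(x,y)$, where $m_0(X,Y)=Y$, $m_1(X,Y)=X$ and
$$
m_s(X,Y)=\Big(\frac Xs\Big)^s\Big(\frac Y{1-s}\Big)^{1-s}\qquad(0<s<1).
$$
For all $s\in[0,1]$ and $X,Y,U\in\R_+$ one has
\begin{equation}\label{means}
m_s(X,Y)\leq X+Y,\qquad m_s\big(sU,(1-s)U\big)=U.
\end{equation}
The equality is immediate. The inequality is trivial for $s\in\{0,1\}$, and otherwise it is the inequality of the means $A^sB^{1-s}\leq sA+(1-s)B$ with $A=X/s$, $B=Y/(1-s)$.

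\subsection{The substitution rule}

In the following statement $Z$ stands for a finite, possibly empty, list of variables, and $z$ for a corresponding list of elements of $K_\rho$.

\begin{lem}\label{subst}
Let $f(U,Z)$ be any function with values in $\R_+$, and let $g(X,Y,Z)=f(X+Y,Z)$. If the integral $x+_\rho y$ and $\env f(x+_\rho y,z)$ exist, then
$$
\env g(x,y,z)=\env f(x+_\rho y,z).
$$
\end{lem}

\begin{proof}
We claim that the monomials $m\leq g$ are exactly the composites
$$
q\big(m_s(X,Y),Z\big),\qquad q\leq f\ \text{ a monomial},\quad s\in[0,1].
$$
Such a composite is at most $q(X+Y,Z)\leq g(X,Y,Z)$, by \eqref{means}. Conversely, let $m\leq g$, and write its exponents in $X$ and $Y$ as $as$ and $a(1-s)$, with $a\geq0$ and $s\in[0,1]$. Then $m=q(m_s(X,Y),Z)$ for a monomial $q$ of degree $a$ in $U$, and the equality in \eqref{means} gives
$$
q(U,Z)=m\big(sU,(1-s)U,Z\big)\leq f(U,Z).
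$$
This proves the claim. Using \eqref{power} and then the claim, one gets
\[
\sup_{q\leq f}\,q(x+_\rho y,z)=\sup_{q\leq f}\,\sup_{s}\,q\big(m_s(x,y),z\big)=\sup_{m\leq g}\,m(x,y,z).\qedhere
\]
\end{proof}

\subsection{The algebra $W(K,\rho)$}

We can now prove Theorem 2.20 of \cite{CC}.

\begin{thm}[Connes--Consani]\label{main}
Let $K$ be a perfect semi-ring of characteristic $1$ and $\rho\preccurlyeq1$ a multiplicatively cancellative element, such that the integrals \eqref{law} exist for all $x,y\in K_\rho$. Then the law $+_\rho$ on $K_\rho$ is commutative and associative, it has $0$ as neutral element, and the product distributes over it. The Grothendieck group $W(K,\rho)$ of $(K_\rho,+_\rho)$ is an algebra over $\R$, and it is functorial in $(K,\rho)$.
\end{thm}

\begin{proof}
The monomials below the function $U$ are the $kU$ with $k\leq1$, as one sees by letting $U$ tend to $0$ and to $\infty$. Thus $\env U(x)=x$. Lemma \ref{subst}, applied first to $f=U$ and then to $f=U+Z$, gives the two formulas \eqref{key}. A permutation of the variables permutes the monomials below their sum, so both formulas are symmetric. Hence $+_\rho$ is commutative, and
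$$
(x+_\rho y)+_\rho z=(y+_\rho z)+_\rho x=x+_\rho(y+_\rho z).
$$
The element $0$ is neutral, because $m_s(x,0)$ is $0$ for $s<1$ and $x$ for $s=1$. Distributivity follows from $m_s(zx,zy)=z\,m_s(x,y)$ and Definition \ref{integral}.

Let $u,v\in\R_+$. By \eqref{means}, the largest of the numbers $m_s(u,v)$ is $u+v$. Since $[\,\cdot\,]$ preserves products, powers and the order, one gets
$$
[u]+_\rho[v]=\sup_s\,[m_s(u,v)]=[u+v].
$$
So $[\,\cdot\,]$ is a homomorphism from the ordinary semi-ring $\R_+$ to $(K_\rho,+_\rho,\cdot)$. The Grothendieck group of a semi-ring is functorially a ring, under the product $(a-b)(c-d)=(ac+bd)-(ad+bc)$, and that of $\R_+$ is $\R$. We obtain a ring homomorphism $\R\to W(K,\rho)$, which is the required structure of algebra. As in \cite{CC}, the zero algebra is allowed.

Finally, a morphism $\phi$ sends $[u]$ to $[u]$, and hence $m_s(x,y)$ to $m_s(\phi x,\phi y)$. As it preserves their integral, it is a homomorphism of the deformed semi-rings under $\R_+$. It therefore induces a homomorphism of $\R$-algebras, compatibly with identities and composition.
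\end{proof}

\begin{rem}{\rm
The functional equation can be recovered afterwards. By \eqref{means}, the monomial $m_s(m_t(X,Y),Z)$ lies below $X+Y+Z$ and equals it at the point $p=(st,s(1-t),1-s)$, which is also its vector of exponents. Its coefficient $e^{S(s)+sS(t)}$ is thus the largest $k$ for which $kX^{p_1}Y^{p_2}Z^{p_3}\leq X+Y+Z$. This is a symmetric function of $p$, and \eqref{funeq} expresses its invariance under the exchange of $p_1$ and $p_3$.
}\end{rem}

\section{The hypothesis of integrability}\label{hyp}

Definition \ref{integral} asks for a least upper bound and for its linearity, and the proof in \cite{CC} uses both. Once the least upper bounds in \eqref{law} exist, their linearity is equivalent to distributivity, so it is necessary for Theorem \ref{main}. In this section we show that linearity is automatic in two large classes of semi-rings, but not in general.

\subsection{Semi-fields and separated semi-rings}

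We call $(K,\rho)$ {\em separated} when, in $K_\rho$, the inequalities $x\preccurlyeq[r]y$ for all $r>1$ imply $x\preccurlyeq y$. This condition is modeled on the $\rho$-adic distance of \cite{Connes}. It holds for the semi-rings of continuous functions of \cite{CC}, Example 2.21.

\begin{prop}\label{auto}
Assume that the least upper bounds in \eqref{law} exist in $K_\rho$.

\smallskip
$(1)$~If $K_\rho$ is a semi-field, or if $(K,\rho)$ is separated, they are integrals.

\smallskip
$(2)$~If $(K',\rho')$ is separated, they are preserved by every homomorphism $\phi:K_\rho\to K'_{\rho'}$ which commutes with the $\vartheta_a$ and sends $\rho$ to $\rho'$.
\end{prop}

\begin{proof}
In a semi-field, multiplication by $z$ is either zero or an automorphism of the ordered set, which settles that case.

In general, given $r>1$, choose a finite subdivision $F$ of $[0,1]$ such that $S$ varies by at most $\log r$ on each of its intervals. If $s=ts_0+(1-t)s_1$ lies between consecutive points $s_0,s_1$ of $F$, then
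$$
m_s(x,y)\preccurlyeq[r]\,m_{s_0}(x,y)^t\,m_{s_1}(x,y)^{1-t}\preccurlyeq[r]\big(m_{s_0}(x,y)\plus m_{s_1}(x,y)\big).
$$
Hence $x+_\rho y\preccurlyeq[r]\biguplus_{s\in F}m_s(x,y)$. Let $\psi$ be either multiplication by $z$ or the map $\phi$. It preserves finite sums and commutes with multiplication by $[r]$. Thus $\psi(x+_\rho y)$ is an upper bound of the $\psi(m_s(x,y))$, and any upper bound $w$ satisfies $\psi(x+_\rho y)\preccurlyeq[r]w$ for all $r>1$. By separation, $\psi(x+_\rho y)\preccurlyeq w$.
\end{proof}

\subsection{A counterexample}

Without separation, neither the preservation of the least upper bounds nor their linearity is automatic.

\begin{example}{\rm
Let $K_1$ consist of $0$ and the functions $e^{h}$, where $h$ is continuous on $[0,1]$ and real analytic on each closed interval of some finite subdivision. We endow it with the pointwise maximum and product. Let $K_2$ consist of $0$ and the symbols $e^h$, $h\in\R[t]/(t^3)$, with the maximum taken for the lexicographic order on the coefficients, constant term first. Both are perfect semi-fields, and in both we take $\rho=e^{-1}$.

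The integrals \eqref{law} exist in these semi-fields. In $K_1$ they give the ordinary sum, by \eqref{means}. In $K_2$, for $x,y\neq0$, the constant term of the logarithm of the integrand is strictly concave in $s$. It has a unique maximum, at which the least upper bound is attained.

The Taylor expansion of $h$ at $t=0$ defines a homomorphism $\phi:K_1\to K_2$ which commutes with the $\vartheta_a$ and preserves $\rho$. For $x=e^t$ and $y=e^{-t}$ one finds
$$
\phi(x+_\rho y)=\phi(2\cosh t)=2e^{t^2/2},\qquad \phi(x)+_\rho\phi(y)=2.
$$
So the condition on integrals cannot be omitted from the definition of a morphism.

Next, consider the perfect semi-ring
$$
K=\{(a,b)\in K_1\times K_2\mid\phi(a)\preccurlyeq b\},
$$
in which $\rho=(e^{-1},e^{-1})$ is invertible. A family in $K$ whose components have least upper bounds $a$ and $b$ has the least upper bound $(a,b\plus\phi(a))$. Thus all the least upper bounds in \eqref{law} exist in $K$. However, for $\xi=(x,\phi(x))$, $\eta=(y,\phi(y))$ and $z=(0,1)$ one has
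$$
z(\xi+_\rho\eta)=(0,2e^{t^2/2})\neq(0,2)=z\xi+_\rho z\eta.
$$
So the linearity in Definition \ref{integral} cannot be omitted either.
}\end{example}

\begin{thebibliography}{9}

\bibitem{Connes} A.~Connes, {\em The Witt construction in characteristic one and quantization}, arXiv:1009.1769.

\bibitem{CC} A.~Connes, C.~Consani, {\em Characteristic $1$, entropy and the absolute point}, arXiv:0911.3537.

\bibitem{Duffin} R.~J.~Duffin, {\em Linearizing geometric programs}, SIAM Review 12 (1970), 211--227.

\bibitem{DPZ} R.~J.~Duffin, E.~L.~Peterson, C.~Zener, {\em Geometric programming}, Wiley, New York, 1967.

\bibitem{KM} V.~N.~Kolokoltsov, V.~P.~Maslov, {\em Idempotent analysis and its applications}, Kluwer, Dordrecht, 1997.

\bibitem{Leichtnam} E.~Leichtnam, {\em A classification of the commutative Banach perfect semi-fields of characteristic $1$. Applications}, arXiv:1606.00328.

\bibitem{MT} M.~Marcolli, R.~Thorngren, {\em Thermodynamic semirings}, arXiv:1108.2874.

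\bibitem{Schwanke} C.~Schwanke, {\em An Archimedean vector lattice functional calculus for semicontinuous positively homogeneous functions}, arXiv:2412.02223.

\end{thebibliography}

\end{document}
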